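\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\er}{\operatorname{er}}
\newcommand{\Toep}{\operatorname{Toep}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fr}{\mathrm{free}}

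\begin{document}

\title{On the largest canonical correlations between the past and the future of a high-dimensional time series: the exact range of lags and of noise distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sample canonical correlations between $L$ past and $L$ future values of an $M$-dimensional time series, equal to a low rank signal plus white noise, when $N$ samples are available and $ML/N\to c\in(0,1)$. Tieplova and Loubaton located the outliers when $L$ is fixed, the noise is complex Gaussian, and the signal is bounded and of fixed order. We determine exactly how far their theorem extends in $L$ and in the law of the noise. Let $L$ be any nondecreasing function of $N$, and let the noise be generated by i.i.d.\ copies of any standardized real or complex variable $\xi$. The theorem holds if $M/\log N\to\infty$ and $N\sqrt M\,\Pb(|\xi|^2>N)\to0$. For $c<1/2$, the range in which outliers can exist, both conditions are necessary. When $L$ is fixed they reduce to $x^3\Pb(|\xi|>x)\to0$. The power and the rank of the signal may diverge, as may the number of outliers, and no parameter of the signal is required to converge. For $c>1/2$ we show that exactly $2ML-N$ coefficients equal $1$ and that no other one leaves the bulk.
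\end{abstract}

\section{Introduction}

\subsection{The addressed problem and the results.}

The order of a state-space model is classically chosen by counting the significant canonical correlations between the past and the future of the observations. In high dimension, pure noise already produces coefficients of order one, and one must know which coefficients can be attributed to the signal. We consider the $M$-dimensional series
\begin{equation}\label{eq:model}
y_n=u_n+R^{1/2}\xi_n ,
\end{equation}
where $R>0$, the entries $\xi_{m,n}$ of the vectors $\xi_n$ are i.i.d.\ copies of a real or complex variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$, and the signal $u$ is independent of the noise. For a sequence $v$ in $\mathbb C^M$, let $\Hc(v)$ be the $2ML\times N$ block Hankel matrix whose $n$-th column is $N^{-1/2}(v_n^T,\dots,v_{n+2L-1}^T)^T$. Let $Y_p$ and $Y_f$ be the upper and lower halves of $Y=\Hc(y)$, and let $\Pi_p,\Pi_f$ be the orthogonal projections on their row spaces. The sample canonical correlations $\hat\rho_1\ge\dots\ge\hat\rho_{ML}$ are the square roots of the $ML$ largest eigenvalues of $\Pi_p\Pi_f$. Their population counterparts $\rho_1\ge\rho_2\ge\dots$ are the canonical correlations between the two halves of a vector with covariance $\E YY^*$.

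Suppose that $ML/N\to c\in(0,1)$, and put
\begin{equation}\label{eq:gamma}
\gamma(\rho)=(1-c)\rho+\frac c\rho,\qquad \rho_c=\sqrt{\frac c{1-c}},\qquad t_c=\gamma(\rho_c)=2\sqrt{c(1-c)} .
\end{equation}
For $c<1/2$, the main theorem of Tieplova and Loubaton \cite[Theorem III.2]{TL} can be written as
\begin{equation}\label{eq:bbp}
\hat\rho_k-\gamma(\max(\rho_k,\rho_c))\to0
\end{equation}
(see Remark \ref{re:TL}). It is proved there when $L$ is fixed, $\xi$ is circular complex Gaussian, $R$ and $R^{-1}$ are bounded, $u$ is the output of a bounded state-space model of fixed order $P$, and several matrices attached to $u$ and $R$ converge. The restriction on $L$ matters in practice, since $L$ is meant to be at least the unknown order $P$.

We show that the validity of \eqref{eq:bbp} is governed by the two conditions
\begin{equation}\tag{C1}\label{C1}
M/\log N\to\infty,\quad\text{that is,}\quad L=o(N/\log N),
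\end{equation}
\begin{equation}\tag{C2}\label{C2}
N\sqrt M\;\Pb(|\xi|^2>N)\to0 .
\end{equation}
\begin{itemize}
\item Under \eqref{C1} and \eqref{C2}, \eqref{eq:bbp} holds uniformly in $k=o(N)$ (Theorem \ref{th:main}). No moment of $\xi$ beyond the second is assumed. The signal may have growing rank, any polynomially growing power when its rank is fixed, and parameters that do not converge.
\item Under the same conditions and for $c>1/2$, exactly $2ML-N$ coefficients equal $1$ and the next one tends to $t_c$. In \cite{TL} the multiplicity of $1$ is found up to $\mathcal O(1)$, and $o(N)$ further coefficients tending to $1$ are not excluded.
\item If $c<1/2$ and either condition fails, then \eqref{eq:bbp} is false already for $u=0$ and $k=1$ (Theorem \ref{th:nec}). In particular it fails for Gaussian noise when $M\sim a\log N$, however large the constant $a$.
\end{itemize}
If $M$ is of order $N^a$ with $0<a\le1$, then \eqref{C2} means that $x^{2+a}\Pb(|\xi|>x)\to0$. For fixed $L$ the critical tail exponent is therefore $3$.

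The number of coefficients above a level is the number of negative eigenvalues of a Hermitian matrix that is linear in the noise, up to an explicit integer. Section \ref{sec:gap} computes the inertia of such matrices under \eqref{C1}. Section \ref{sec:cca} deduces Theorem \ref{th:main}, the largest noise entries being treated as a second signal. Section \ref{sec:nec} proves the converse. The more technical lemmas are proved in the Appendix.

\subsection{On the literature.}

For two independent Gaussian data matrices, the limiting distribution of the coefficients is due to Wachter \cite{W}. For i.i.d.\ samples with a finite rank correlation, the threshold and the map in \eqref{eq:gamma} were found by Bao, Hu, Pan and Zhou \cite{BHPZ}. Ma and Yang \cite{MY} treated non-Gaussian samples under a fourth moment condition; see also the survey \cite{BG}. These works do not apply to $Y_p$ and $Y_f$, which are built from the same variables. For those matrices, the strongest results we know are the bulk limit of \cite{TLP} and the theorem of \cite{TL}.

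Loubaton \cite{L} located the singular values of Gaussian block Hankel matrices for $L=\mathcal O(N^\alpha)$ with $\alpha<2/3$. We rely on the general comparison theory of Bandeira, Boedihardjo and van Handel \cite{BBH} and of Brailovskaya and van Handel \cite{BH}, which was applied to other spiked models in \cite{BCSH}. Its bounds on the spectrum would require $M\gg\log^3N$ here. Reaching $M\gg\log N$ needs the additional argument of Section \ref{sec:gap}. Sharp logarithmic thresholds of this kind are known for matrices with independent entries \cite{BvH,GHLZ}.

The exponent $3$ was recently found for sample correlation matrices \cite{LPZZ,LLLXZ}. The cause identified in \cite{LLLXZ}, a collision of large entries in one column, is also the cause of \eqref{C2}. We further borrow the linearization idea of \cite{HT}, a Fock space factorization in the manner of Lehner \cite{Leh}, the displacement rank argument of Beckermann and Townsend \cite{BT}, and the usual resampling of large entries.

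\subsection{Assumptions, notations and basic tools.}

\textbf{Assumptions.} The sequence $L=L_N$ is nondecreasing, and $c_N=ML/N\to c\in(0,1)$. Canonical correlations do not change when $y$ is replaced by $R^{-1/2}y$. We therefore take $R=I$, so that the hypotheses on $u$ below are hypotheses on $R^{-1/2}u$. We put $U=\Hc(u)$, $W=\Hc(\xi)$ and $\Sigma=\E YY^*=I+\E UU^*$. For $T\subset\{1,\dots,N\}$, $\one_T$ is the corresponding coordinate projection.

\begin{assumption}\label{as:signal}
The signal, whose law may depend on $N$, takes its values in a deterministic subspace of dimension $d=d_N$, and:
\begin{itemize}
\item[(S1)] $d\log(1+\|\Sigma\|)=o(M)$, and either $d=\mathcal O(\sqrt M)$ or $\E|\xi|^4<\infty$;
\item[(S2)] $\|\Sigma^{-1/2}(UU^*-\E UU^*)\Sigma^{-1/2}\|\to0$ in probability;
\item[(S3)] $\|\Sigma^{-1/2}U\one_T\|\to0$ in probability for all deterministic sets $T=T_N$ with $|T|=o(N)$.
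\end{itemize}
\end{assumption}
The last two items express ergodicity of the signal alone. Section \ref{sec:example} verifies the assumption for state-space models, including those of \cite{TL}.

\textbf{Notations.} We put $\nu=L/N=c_N/M$ and $N'=N+2L-1\le3N$. The variables $(\xi_{m,n})_{n\le N'}$ form \emph{channel} $m$. The letters $C$ and $\kappa$ denote positive constants independent of $N$, and $N$ is always large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $\mathcal O(N^{-k})$ for every $k$. The spectral, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $n_-$ counts negative eigenvalues. For a $2ML\times N$ matrix $V$ with halves $V_p,V_f$, we write
$$
\widetilde V=\begin{pmatrix}V_p&0\\0&V_f\end{pmatrix},\qquad J=\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix}.
$$
We set $e(\omega)=(e^{2\pi\ii n\omega})_{1\le n\le N}$ and $\Toep(\phi)=\int_0^1\phi(\omega)e(\omega)e(\omega)^*d\omega$. For a vector $(x_k)$ indexed by lags, $\hat x(\omega)=\sum_kx_ke^{2\pi\ii k\omega}$.

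\textbf{Basic tools.} For $t>0$ let $\Nc_Y(t)=\#\{k:\hat\rho_k>t\}$. Taking orthonormal bases of the two row spaces shows that
\begin{equation}\label{eq:count}
\Nc_Y(t)=n_-\big(\widetilde Y(t-J)\widetilde Y^*\big).
\end{equation}
For a positive definite matrix $\Sigma$ with two diagonal blocks, let $\rho_k(\Sigma)$ be the singular values of $\Sigma_{pp}^{-1/2}\Sigma_{pf}\Sigma_{ff}^{-1/2}$. They are invariant under block diagonal congruences, and $1+\rho_k(\Sigma)$ is the $k$-th largest eigenvalue of $\Sigma$ relative to its block diagonal part. Write $\Sigma'\approx\Sigma$ if $(1-o(1))\Sigma\le\Sigma'\le(1+o(1))\Sigma$. By the min-max principle,
\begin{equation}\label{eq:stable}
\Sigma'\approx\Sigma\quad\Longrightarrow\quad\max_k|\rho_k(\Sigma')-\rho_k(\Sigma)|\to0 .
\end{equation}

Let $H=A_0+\sum_jg_jA_j$, where the $A_j$ are Hermitian $n\times n$ matrices and the $g_j$ are independent real standard Gaussian variables. Its free model is $H_\fr=A_0+\ell+\ell^*$, where $\ell=\sum_jA_j\otimes\ell_j$ and the $\ell_j$ are the creation operators on the full Fock space. Thus $\ell_j^*\ell_k=\delta_{jk}$, and each $\ell_j^*$ annihilates the vacuum. We denote by $\tau$ the matrix-valued vacuum expectation.

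\begin{proposition}[{\cite[Theorem 2.8]{BBH}, \cite[Theorem 2.6]{BH}}]\label{pr:tools}
Assume that $\|\sum_{j\ge1}A_j^2\|\le1$ and that $\|\sum_{j\ge1}x_jA_j\|_F\le v\|x\|$ for all real vectors $x$.
\begin{itemize}
\item[(a)] For each matrix $Z$ with $\mathrm{Im}\,Z>0$, $\ \|\E(H-Z)^{-1}-\tau[(H_\fr-Z)^{-1}]\|\le v^2\|(\mathrm{Im}\,Z)^{-1}\|^5$.
\item[(b)] Let $H'-A_0$ be a sum of independent centred Hermitian matrices of norm at most $r$, with the same covariance as $H-A_0$. With probability at least $1-ne^{-s}$, the Hausdorff distance between the spectra of $H$ and $H'$ is at most $C(vs^{1/2}+r^{1/3}s^{2/3}+rs)$, where $C$ is universal.
\end{itemize}
\end{proposition}
Neither bound depends on $A_0$. By the Helffer--Sj\"ostrand formula, (a) gives
\begin{equation}\label{eq:HS}
\|\E\varphi(H)-\tau[\varphi(H_\fr)]\|\le C_\varphi v^2\qquad\text{for }\varphi\in\mathcal C_c^\infty(\mathbb R).
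\end{equation}
We also use Gaussian concentration, the matrix Khintchine and Bernstein inequalities \cite{Tr}, and the inequality $\|\varphi(H)-\varphi(H')\|_F\le\|\varphi'\|_\infty\|H-H'\|_F$.

\section{A spectral gap for matrices that are linear in the noise}\label{sec:gap}

We call a noise \emph{regular} if its entries are i.i.d., centred, of variance $1$, and either Gaussian (not necessarily circular) or bounded by $C\sqrt N/\log^3N$. Their law may depend on $N$. In this section the noise is regular, and we only assume that $M\ge1$, $c_N\to c\in[0,1)$ and $\nu\log N\to0$. For $c>0$ the last condition is \eqref{C1}.

\subsection{The covariance map}

Put
$$
X=\widetilde W,\qquad\X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},
$$
and let $\Sc$ be the linear map defined on deterministic matrices by $\Sc[F]=\E\,\X F\X$. The rows of $X$ are indexed by pairs $(k,m)$ with $0\le k<2L$, and its columns by pairs $(s,n)$ with $s\in\{p,f\}$. Let $s(k)=p$ if $k<L$, and $s(k)=f$ otherwise. The diagonal blocks of $\Sc[F]$ are
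\begin{align}
\Sc[F]_{(k,m),(l,m')}&=\frac{\delta_{mm'}}N\sum_{n'-n=k-l}F_{(s(k),n),(s(l),n')},\label{eq:S1}\\
\Sc[F]_{(s,n),(s',n')}&=\frac1N\sum_m\ \sum_{\substack{s(k)=s,\ s(l)=s'\\k-l=n'-n}}F_{(k,m),(l,m)} .\label{eq:S2}
\end{align}
Its off-diagonal blocks depend only on those of $F$. In particular,
\begin{equation}\label{eq:algebra}
\Sc[\diag(aI_{2ML},\,bI_{2N}+b'J)]=\diag(bI_{2ML},\,ac_NI_{2N}).
\end{equation}
For Gaussian noise we write $\X=\sum_jg_jA_j$, so that $\Sc[F]=\sum_jA_jFA_j$. Each $\xi_{m,n}$ occurs at most $2L$ times in $X$. Hence Proposition \ref{pr:tools} applies with $v=2\sqrt\nu$. The following lemma, proved in the Appendix, reduces the norm of $\Sc[F]$ to a small number of scalar quantities.

\begin{lemma}\label{le:S}
There are at most $CN$ deterministic matrices $\Ec_a$, with $\|\Ec_a\|\le C\nu$ and $\|\Ec_a\|_1\le C$, such that $\|\Sc[F]\|\le\max_a|\Tr\Ec_aF|+C\nu\|F\|$ for every $F$.
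\end{lemma}

\subsection{The gap and the inertia}

\begin{proposition}\label{pr:gap}
Let $\Q$ be deterministic, Hermitian and invertible, and put $\Tc(F)=\Sc[\Q F\Q]$. Assume that $\|\Q\|\le C_0$ and $\|\Tc^2(I)\|\le\theta<1$, where $C_0$ and $\theta$ are constants. There is $\kappa>0$, depending only on $C_0$ and $\theta$, such that w.o.p.\ the matrix
$$
H=\Q^{-1}+\Sc[\Q]+\X
$$
has no eigenvalue in $[-\kappa,\kappa]$ and has the same inertia as $\Q$.
\end{proposition}

No bound on $\Q^{-1}$ is required. This is what will allow unbounded signals.

\textbf{Proof.} The noise is Gaussian in the first three steps.

\emph{Step 1: the free model.} Since $\ell^*F\ell=\Sc[F]$, we have
\begin{equation}\label{eq:fock}
H_\fr=(1+\ell^*\Q)\,\Q^{-1}(1+\Q\ell),\qquad\|(\Q\ell)^2\|^2=\|\Tc^2(I)\|\le\theta .
\end{equation}
So $1+\Q\ell$ has a bounded inverse, given by its Neumann series. It follows that $H_\fr$ has no spectrum in $[-2\delta,2\delta]$ for some constant $\delta>0$. Since $\ell^*$ annihilates the vacuum, $\tau[H_\fr^{-1}]=\Q$. The positive map $\Tc$ satisfies $\|\Tc^{2k}(I)\|\le\theta^k$, so $\mathbf D=\sum_{k\ge0}\Tc^k(I)$ is bounded. Put $\B=\mathbf D\Q$ and $A_0=\Q^{-1}+\Sc[\Q]$. Then $\B$ and $\B A_0$ are bounded, and
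\begin{equation}\label{eq:B}
\B A_0-\B\Sc[\Q]-\Sc[\Q\B]=\mathbf D-\Tc(\mathbf D)=I .
\end{equation}

\emph{Step 2: a good event.} Let $\chi$ be smooth with $\one_{[-\delta,\delta]}\le\chi\le\one_{[-2\delta,2\delta]}$. Let $\eta\le\min(1,\delta/2)$ be a constant to be chosen, and put $G=(H-\ii\eta)^{-1}$. The constants $C$ below do not depend on $\eta$. We claim that, on an event $\mathcal G$ with $\Pb(\mathcal G^c)\le CNe^{-\kappa/\nu}$,
\begin{equation}\label{eq:good}
\|\Sc[(G-\Q)F]\|\le C\eta,\qquad\|\Sc[F^*\chi(H)^2F]\|\le C\nu\qquad\text{for }F\in\{I,\B\}.
\end{equation}
By Proposition \ref{pr:tools}(a) and Step 1, $\|\E G-\Q\|\le C\eta$. Since $\|\Ec_a\|_F\le C\sqrt\nu$, the variable $\Tr\Ec_aGF$ is a $C\nu\eta^{-2}$-Lipschitz function of $(g_j)$. Gaussian concentration and Lemma \ref{le:S} give the first bound.

For the second bound, put $\Ec_a'=(|\Ec_a|+|\Ec_a^*|)/2$. Then
$$
|\Tr\Ec_aF^*\chi(H)^2F|^{1/2}\le\|\chi(H)F(\Ec_a')^{1/2}\|_F .
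$$
The right hand side has second moment at most $C\nu$, by \eqref{eq:HS} and $\chi(H_\fr)=0$. It is also $C\nu$-Lipschitz, because $\|\Ec_a'\|^{1/2}\le C\sqrt\nu$. It therefore exceeds $C\sqrt\nu$ with probability at most $e^{-\kappa/\nu}$. Lemma \ref{le:S} now gives \eqref{eq:good}.

\emph{Step 3: integration by parts with an exponential weight.} Let $\beta=\eta/\nu$, $h(x)=1/\cosh(\beta x)$ and $g(x)=(x-\ii\eta)^{-1}$. For large $N$ we have $\beta\ge1/\eta$. Define
$$
r(x,y)=\frac{h(x)-h(y)}{x-y}+h(x)g(y)+h(y)g(x),
$$
with the derivative of $h$ when $x=y$. With $\psi=C\eta+2\beta\chi^2$, we claim that
\begin{equation}\label{eq:r}
|r(x,y)|\le h(x)\psi(y)+h(y)\psi(x)+C\beta e^{-\beta\eta}.
\end{equation}
Assume $|x|\le|y|$. As $\log h$ is $\beta$-Lipschitz, we always have $|r|\le2\beta(h(x)+h(y))$. This settles the cases $|y|\le\delta$ and $|x|\ge\eta$. If $|x|<\eta$ and $|y|>\delta$, the coefficient of $h(x)$ in $r$ is $(x-y)^{-1}+g(y)$, of modulus at most $4\eta/\delta^2$, and the terms containing $h(y)$ are at most $C\beta e^{-\beta\eta}$. This proves \eqref{eq:r}.

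Write $h$ and $\psi$ for $h(H)$ and $\psi(H)$. Gaussian integration by parts gives
\begin{equation}\label{eq:ipp}
\E\Tr\B Hh=\E\Tr h\big(\B A_0-\B\Sc[G]-\Sc[G\B]\big)+\E\mathcal R,\qquad
\mathcal R=\sum_{j,a,b}r(\lambda_a,\lambda_b)(\B A_j)_{ab}(A_j)_{ba},
\end{equation}
where the $\lambda_a$ are the eigenvalues of $H$ and the entries are taken in an eigenbasis. By \eqref{eq:r} and $2|xy|\le|x|^2+|y|^2$,
$$
|\mathcal R|\le\tfrac12\Tr h\big(\B\Sc[\psi]\B^*+\Sc[\B^*\psi\B]+2\Sc[\psi]\big)+CN\beta e^{-\beta\eta}.
$$
On $\mathcal G$ the first term is at most $C(\eta+\beta\nu)\Tr h=2C\eta\Tr h$. On $\mathcal G$ also, the matrix in parentheses in \eqref{eq:ipp} is within $C\eta$ of $I$, by \eqref{eq:B}. Finally $|\Tr\B Hh|\le C\eta\Tr h+CNe^{-\beta\eta}$. On $\mathcal G^c$ all three terms of \eqref{eq:ipp} are $\mathcal O(N^2)$. Hence
$$
(1-C\eta)\,\E[\one_{\mathcal G}\Tr h]\le CN^2\big(e^{-\eta^2/\nu}+\Pb(\mathcal G^c)\big).
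$$
Fix $\eta$ with $C\eta\le1/2$. Then $\E\Tr h\le CN^3e^{-2\kappa_1/\nu}$ for some $\kappa_1>0$. An eigenvalue in $[-\kappa_1,\kappa_1]$ forces $\Tr h\ge e^{-\kappa_1/\nu}$. Since $1/\nu\gg\log N$, w.o.p.\ there is no such eigenvalue.

\emph{Step 4: bounded noise and inertia.} Proposition \ref{pr:tools}(b), with $r=C/\log^3N$ and $s=k\log N$ for arbitrary fixed $k$, gives the gap $[-\kappa_1/2,\kappa_1/2]$ for every regular noise. All the above estimates are uniform for the matrices $H_x=\Q^{-1}+x^2\Sc[\Q]+x\X$, $0\le x\le1$. Take a union bound over $x\in N^{-3}\mathbb Z\cap[0,1]$, and use that $\|\X\|\le N^2$ w.o.p. We find that w.o.p.\ every $H_x$ is invertible. So $H_1=H$ has the inertia of $H_0=\Q^{-1}$. $\blacksquare$

A first consequence extends the localization theorem of \cite{L}, for $c<1$, to $L=o(N/\log N)$.

\begin{corollary}\label{co:BY}
For each $\epsilon>0$, w.o.p.\ the eigenvalues of $XX^*$ lie in $[(1-\sqrt c)^2-\epsilon,(1+\sqrt c)^2+\epsilon]$. If $c=0$ and $|T|=o(N)$, then $\|W_p\one_T\|\le\epsilon$ w.o.p.
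\end{corollary}

\textbf{Proof.} Take $\Q=\diag(aI,I)$ with $a\ne0$ and $a^2c<1$. By \eqref{eq:algebra}, $\Tc^2(I)=a^2c_NI$. Proposition \ref{pr:gap} and a Schur complement show that $(1+1/a)(1+ac_N)-XX^*$ is definite, with the sign of $a$. Let $a$ approach $\pm c^{-1/2}$, or $\pm\infty$ if $c=0$.

For the second claim take $\Q=\diag(I,I+a\,I_2\otimes\one_T)$ with $a>0$. Then $\Tc^2(I)\to0$, so $H>0$ w.o.p. This gives $\|W_p\one_T\|^2\le2/(1+a)+o(1)$. $\blacksquare$

\section{The canonical correlation coefficients under (C1) and (C2)}\label{sec:cca}

In this section $0<c<1$ and \eqref{C1} holds.

\subsection{The limiting distribution}

Let $W^\circ$ be a $2ML\times N$ matrix with i.i.d.\ circular Gaussian entries of variance $1/N$. For $Y=W^\circ$, it is classical (\cite{W}, see also \cite{BG}) that the eigenvalue distribution of $\Pi_p\Pi_f$ converges almost surely to
$$
\mu_c=\frac{\sqrt{x(t_c^2-x)}}{2\pi x(1-x)}\one_{[0,t_c^2]}(x)\,dx+(1-c)\delta_0+\max(2c-1,0)\delta_1 .
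$$

\begin{proposition}\label{pr:bulk}
Let the noise be regular and let $Y=W+V+E$, where $N^{-1}\mathrm{rank}\,V+\|E\|\to0$ almost surely (resp.\ in probability). Then the eigenvalue distribution of $\Pi_p\Pi_f$ converges to $\mu_c$ almost surely (resp.\ in probability).
\end{proposition}

\textbf{Proof.} For $0<t<1$ put $H_t(Y)=\left(\begin{smallmatrix}0&\widetilde Y\\\widetilde Y^*&J+t\end{smallmatrix}\right)$. Since $(J+t)^{-1}=(J-t)/(1-t^2)$, a Schur complement and \eqref{eq:count} give $n_-(H_t(Y))=N+\Nc_Y(t)$.

For fixed $z$ with $\mathrm{Im}\,z>0$, let $m(Y)=N^{-1}\Tr(H_t(Y)-z)^{-1}$. We check that $m(Y)-m(W^\circ)\to0$.
\begin{itemize}
\item The matrices $V$ and $E$ contribute $o(1)$.
\item Changing one channel modifies $H_t(W)$ by rank at most $4L$, and hence $m(W)$ by $\mathcal O(1/M)$. By McDiarmid's inequality and \eqref{C1}, $m(W)-\E m(W)\to0$ almost surely. The same holds for $W^\circ$.
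\item The third derivatives of $m(W)$ with respect to one entry are $\mathcal O(LN^{-5/2})$. By Lindeberg's method, passing to Gaussian noise with the same covariance changes $\E m(W)$ by $\mathcal O(\log^{-3}N)$.
\item By Proposition \ref{pr:tools}(a), both Gaussian matrices can be replaced by their free models. The moments of a free model are sums, over noncrossing pairings, of nested expressions in $A_0$ and $\Sc$. Here $A_0$ belongs to the algebra appearing in \eqref{eq:algebra}, and \eqref{eq:algebra} also holds for $W^\circ$. So the two free models have the same distribution.
\end{itemize}
Almost surely, the singular values of $W_p^\circ$ and $W_f^\circ$ eventually stay in a compact subset of $(0,\infty)$. For small $\delta>0$, Schur complements then give $n_-(H_t(W^\circ)-\delta)\le N+\Nc_{W^\circ}(t-C\delta)$ and $n_-(H_t(W^\circ)+\delta)\ge N+\Nc_{W^\circ}(t+C\delta)$. Therefore
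$$
\Nc_{W^\circ}(t+C\delta)-o(N)\le\Nc_Y(t)\le\Nc_{W^\circ}(t-C\delta)+o(N),
$$
and we let $\delta\to0$. $\blacksquare$

\subsection{In the presence of a deterministic signal}

When $L$ grows, the signal is no longer a finite rank perturbation. We use instead that it has few degrees of freedom in each frequency band $\Delta_j=[j/L,(j+1)/L)$, $0\le j<L$. Let $\mathcal F_j:L^2(\Delta_j)\to\mathbb C^N$ be the contraction $\phi\mapsto\int_{\Delta_j}\phi(\omega)e(\omega)d\omega$. Define the effective rank $\er(A)=\sum_k\min(1,s_k(A)^2)$, where the $s_k(A)$ are the singular values of $A$.

We say that a deterministic sequence of matrices $V=\Hc(v)$ is \emph{admissible} if $v$ takes its values in a subspace of dimension $o(M)$ and $\max_j\er(V\mathcal F_j)=o(M)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{le:adm}
If $v$ takes its values in a subspace of dimension $d$ and $d\log(2+\|V\|)=o(M)$, then $V$ is admissible. The sum of two admissible matrices is admissible.
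\end{lemma}

\begin{proposition}\label{pr:signal}
Let the noise be regular, let $V$ be admissible, and put $r_k=\rho_k(I+VV^*)$. Fix $\rho$ with $\rho_c<\rho<\max(1,\rho_c^2)$ and $0<\epsilon<\min(\rho,|1-\rho|)$. There is $\kappa=\kappa(c,\rho,\epsilon)>0$ such that w.o.p., for all $E$ with $\|E\|\le\kappa$, the matrix $Y=V+W+E$ has the following properties.
\begin{itemize}
\item If $c<1/2$, then $\#\{k:r_k>\rho+\epsilon\}\le\Nc_Y(\gamma(\rho))\le\#\{k:r_k\ge\rho-\epsilon\}$.
\item If $c>1/2$, then $Y_p$ and $Y_f$ have rank $ML$, and $\Nc_Y(\gamma(\rho))=2ML-N$.
\end{itemize}
\end{proposition}

\textbf{Proof.} Let $t=\gamma(\rho)$. Since $\gamma(1)=\gamma(\rho_c^2)=1$, we have $t_c<t<1$. Put $\Q_0=\diag(\rho^{-1}I,J-\rho)$ and $\Tc_0(F)=\Sc[\Q_0F\Q_0]$. By \eqref{eq:algebra},
\begin{equation}\label{eq:Q0}
\Q_0^{-1}+\Sc[\Q_0]=\diag\Big(0,\frac{J+t_N}{1-\rho^2}\Big),\qquad\Tc_0^2(I)=\theta_NI,
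\end{equation}
where $t_N=(1-c_N)\rho+c_N/\rho\to t$ and $\theta_N=c_N(1+\rho^{-2})$. The limit of $\theta_N$ is less than $1$ exactly because $\rho>\rho_c$.

Let $\mathcal D=I+\widetilde V\widetilde V^*$, $K=\mathcal D^{-1/2}\widetilde V$ and $\mathcal C=KJK^*$. The eigenvalues of $\mathcal C$ are the $\pm r_k$. They may accumulate at $\rho$, so we open a gap there in two ways:
$$
\Xi_\pm=\pm2\epsilon\,\one_{[\rho-\epsilon,\rho+\epsilon]}(\mathcal C),\qquad Z_\pm=\rho-\mathcal C+\Xi_\pm .
$$
Then $\|Z_\pm^{-1}\|\le1/\epsilon$, $n_-(Z_+)=\#\{r_k>\rho+\epsilon\}$ and $n_-(Z_-)=\#\{r_k\ge\rho-\epsilon\}$. Define $\Q_\pm$ by
$$
\Q_\pm^{-1}=\begin{pmatrix}\rho+\mathcal D^{1/2}\Xi_\pm\mathcal D^{1/2}&\widetilde V\\\widetilde V^*&(J-\rho)^{-1}\end{pmatrix}.
$$
The Schur complement of its lower right block is $\mathcal D^{1/2}Z_\pm\mathcal D^{1/2}$.

We show that $\Sc$ hardly distinguishes $\Q_\pm$ from $\Q_0$. Let $\mathcal P$ be the tensor product of $I_{2L}$ with the projection on the span of the $v_n$. It commutes with $\mathcal D$ and $Z_\pm$, and on its kernel $\mathcal D=I$, $Z_\pm=\rho$ and $K^*=0$. Block inversion gives
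$$
\Q_\pm-\Q_0=\Phi Z_\pm^{-1}\Phi^*-\diag(\rho^{-1}\mathcal P,0),\qquad\Phi=\begin{pmatrix}\mathcal D^{-1/2}\mathcal P\\-(J-\rho)K^*\end{pmatrix}.
$$
Hence $\Q_\pm$ is bounded. Let $\Pi=\sum_{s=p,f}V_s^*(I+V_sV_s^*)^{-1}V_s$. We have $K^*K\le I_2\otimes\Pi$, and the latter matrix commutes with $J$. So
$$
(\Q_\pm-\Q_0)^2\le C\diag(\mathcal P,I_2\otimes\Pi).
$$
By \eqref{eq:S2}, $\|\Sc[\diag(\mathcal P,0)]\|=\nu\cdot o(M)\to0$. By \eqref{eq:S1}, the norm of $\Sc[\diag(0,I_2\otimes\Pi)]$ is the supremum over unit vectors $x\in\mathbb C^L$ of
$$
\frac1N\Tr\Pi\Toep(|\hat x|^2)\le\frac1N\sum_j\sup_{\Delta_j}|\hat x|^2\;\Tr\mathcal F_j^*\Pi\mathcal F_j .
$$
Here $\sum_j\sup_{\Delta_j}|\hat x|^2\le L\|\hat x\|_2^2+2\|\hat x\|_2\|\partial_\omega\hat x\|_2\le CL$. Each of the two terms of $\Pi$ is bounded by both $I$ and $V^*V$, so $\Tr\mathcal F_j^*\Pi\mathcal F_j\le2\er(V\mathcal F_j)=o(M)$. Therefore $\|\Sc[(\Q_\pm-\Q_0)^2]\|\to0$. The Cauchy--Schwarz inequality $\|\Sc[AF]\|\le\|\Sc[AA^*]\|^{1/2}\|F\|$ now shows that $\|\Sc[\Q_\pm-\Q_0]\|\to0$, and that the map $\Tc$ associated with $\Q_\pm$ satisfies $\|\Tc-\Tc_0\|\to0$.

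Proposition \ref{pr:gap} thus applies to $\Q_\pm$. By \eqref{eq:Q0}, the matrix $\Q_\pm^{-1}+\Sc[\Q_\pm]+\X$ is within $\|E\|+o(1)$ of
$$
H_\pm=\begin{pmatrix}\mathcal D^{1/2}\Xi_\pm\mathcal D^{1/2}&\widetilde Y\\\widetilde Y^*&(J+t)/(1-\rho^2)\end{pmatrix}.
$$
So w.o.p., for all small $E$, the matrix $H_\pm$ is invertible and has the inertia of $\Q_\pm$. Its lower right block has $N$ eigenvalues of each sign, and the Schur complement of that block is
\begin{equation}\label{eq:schur}
\mathcal D^{1/2}\Xi_\pm\mathcal D^{1/2}+\frac{1-\rho^2}{1-t^2}\,\widetilde Y(t-J)\widetilde Y^* .
\end{equation}

If $c<1/2$, then $\rho<1$ and $n_-(\Q_\pm)=N+n_-(Z_\pm)$. So \eqref{eq:schur} has $n_-(Z_\pm)$ negative eigenvalues. Since $\Xi_-\le0\le\Xi_+$, \eqref{eq:count} gives $n_-(Z_+)\le\Nc_Y(t)\le n_-(Z_-)$.

If $c>1/2$, then $\rho>1$, $\Xi_\pm=0$, $Z_\pm>0$ and $J-\rho<0$. So $\Q_\pm$ has $2ML$ positive eigenvalues, while $H_\pm$ has $N+\Nc_Y(t)$. The invertibility of \eqref{eq:schur} shows that $\widetilde Y$ has full row rank. $\blacksquare$

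\subsection{General noise and random signals}

The next lemma, proved in the Appendix, splits the noise into a regular part and a very sparse part.

\begin{lemma}\label{le:trunc}
Assume \eqref{C1}, \eqref{C2} and (S1). Let $\epsilon_N\to0$ slowly enough, and put $b_{m,n}=\xi_{m,n}\one\{|\xi_{m,n}|>\epsilon_N\sqrt N\}$ and $B=\Hc(b)$. On an enlarged probability space there is a regular noise $\zeta$, independent of $(u,b)$, such that $\|W-\Hc(\zeta)-B\|\to0$ in probability.

Moreover $dN\,\Pb(b_{1,1}\ne0)\to0$. With probability tending to $1$, $b$ has at most $\sqrt M$ nonzero entries, $\|B\|\le M$, and $B$ has at most one nonzero entry in each row and column.

If $\E|\xi|^7<\infty$, there is a regular noise $\zeta$, independent of $u$, with $\|W-\Hc(\zeta)\|\to0$ almost surely.
\end{lemma}

\begin{theorem}\label{th:main}
Assume \eqref{C1}, \eqref{C2} and Assumption \ref{as:signal}. The following convergences hold in probability.
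\begin{itemize}
\item[(i)] The eigenvalue distribution of $\Pi_p\Pi_f$ converges to $\mu_c$.
\item[(ii)] If $c\le1/2$, then for every sequence $k_N=o(N)$,
$$
\max_{k\le k_N}\big|\hat\rho_k-\gamma(\max(\rho_k,\rho_c))\big|\to0 .
$$
\item[(iii)] If $c>1/2$, then $\hat\rho_{2ML-N+1}\to t_c$, and $\hat\rho_1=\dots=\hat\rho_{2ML-N}=1$ with probability tending to $1$.
\end{itemize}
If $\E|\xi|^7<\infty$ and (S2) holds almost surely, then the convergences are almost sure, and the equalities in (iii) hold almost surely for large $N$.
\end{theorem}

\textbf{Proof.} By Lemma \ref{le:trunc}, $Y=V+\Hc(\zeta)+E$, where $V=U+B$ and $\|E\|\to0$. With probability tending to $1$, the rank of $V$ is at most $2L(d+\sqrt M)=o(N)$. So (i) follows from Proposition \ref{pr:bulk}.

We next show that $B$ does not affect the coefficients $r_k=\rho_k(I+VV^*)$, in the sense that
\begin{equation}\label{eq:rk}
\max_k|r_k-\rho_k|\to0\quad\text{in probability}.
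\end{equation}
Work on the event of Lemma \ref{le:trunc}. The set $T$ of nonzero columns of $B$ is independent of $u$, and $|T|\le2L\sqrt M=o(N)$. Condition (S3) is uniform over sets of this size, as one sees by choosing a worst set for each $N$. Hence, uniformly in $a$,
$$
2|a^*UB^*a|\le\|\Sigma^{-1/2}U\one_T\|\;a^*(\Sigma+BB^*)a=o(1)\,a^*(\Sigma+BB^*)a .
$$
With (S2), this gives $I+VV^*\approx D+\E UU^*$, where $D=I+BB^*$ is diagonal.

Let $\Theta$ be an $M\times d$ isometry onto the signal subspace. Put $\boldsymbol\Theta=I_{2L}\otimes\Theta$, write $\E UU^*=\boldsymbol\Theta\Sigma_0\boldsymbol\Theta^*$, and let $\Gamma=\boldsymbol\Theta^*D^{-1}\boldsymbol\Theta$. The norm of $I-\Gamma$ is at most the sum of the squared norms of the rows of $\Theta$ over the channels where $b\ne0$. This sum has mean at most $3dN\,\Pb(b_{1,1}\ne0)\to0$.

Now apply the congruence by $D^{-1/2}$, the polar decomposition of $D^{-1/2}\boldsymbol\Theta$, and the congruence by $\Gamma^{-1/2}$, all of which are block diagonal. They show that $D+\E UU^*$ has the same nonzero canonical correlations as $\Gamma^{-1}+\Sigma_0$. Moreover $\Gamma^{-1}+\Sigma_0\approx I+\Sigma_0$, whose nonzero canonical correlations are those of $\Sigma$. So \eqref{eq:rk} follows from \eqref{eq:stable}.

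By (S2), $\|U\|^2\le2\|\Sigma\|$ with probability tending to $1$. By (S1) and Lemmas \ref{le:adm} and \ref{le:trunc}, $V$ then belongs to a deterministic class $\mathcal V_N$ such that every sequence $V_N\in\mathcal V_N$ is admissible. Proposition \ref{pr:signal} is therefore uniform over $\mathcal V_N$, and we may apply it conditionally on $V$.

Let $c<1/2$. For all $k$ at once, $r_k>\rho+\epsilon$ implies $\hat\rho_k>\gamma(\rho)$, and $r_k<\rho-\epsilon$ implies $\hat\rho_k\le\gamma(\rho)$. Let $\rho$ run over a fine finite grid of $(\rho_c,1)$. Since $\gamma$ is an increasing homeomorphism from $[\rho_c,1]$ to $[t_c,1]$,
$$
\max_k\big|\max(\hat\rho_k,t_c)-\gamma(\max(r_k,\rho_c))\big|\to0 .
$$
By (i), $\hat\rho_{k_N}\ge t_c-o(1)$. With \eqref{eq:rk} this proves (ii). For $c=1/2$ we have $\rho_c=t_c=1$, and (ii) follows from (i) alone.

Let $c>1/2$. Two subspaces of dimension $ML$ in $\mathbb C^N$ meet in dimension at least $2ML-N$. So the $2ML-N$ coefficients that exceed $\gamma(\rho)$ are equal to $1$. Letting $\rho\downarrow\rho_c$ and using (i) gives (iii).

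Under the additional hypotheses we take $V=U$. Then $\|E\|\to0$, \eqref{eq:rk} and $V\in\mathcal V_N$ for large $N$ all hold almost surely. The Borel--Cantelli lemma concludes the proof. $\blacksquare$

\subsection{Example: state-space models.}\label{sec:example}

Consider the signal
\begin{equation}\label{eq:ss}
x_{n+1}=\mathsf Ax_n+\mathsf Bi_n,\qquad u_n=\mathsf C_Nx_n+\mathsf D_Ni_n .
\end{equation}
Here $x_n\in\mathbb C^P$ is stationary, and $i_n\in\mathbb C^K$ is a white noise with identity covariance. The integers $P,K$ and the matrices $\mathsf A,\mathsf B$ are fixed, $\mathsf A$ has spectral radius less than $1$, and $R_x=\E x_nx_n^*>0$.

\begin{corollary}\label{co:ss}
Assume \eqref{C1}, \eqref{C2} and $\log(2+\|\mathsf C_N\|+\|\mathsf D_N\|)=o(M)$. Assume also that either (a) $L$ is fixed and $(i_n)$ is stationary and ergodic, or (b) the entries of the $i_n$ are i.i.d.\ with a finite moment of some order greater than $2$. Then Assumption \ref{as:signal} holds, with (S2) almost sure in case (a).

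If $c<1/2$, then for each $\epsilon>0$ the estimate $\hat P=\#\{k:\hat\rho_k>t_c+\epsilon\}$ satisfies $\Pb(\hat P\le P)\to1$. It is consistent for all small $\epsilon$ if and only if $\liminf\rho_P^2>c/(1-c)$.
\end{corollary}

\textbf{Proof.} We have $d\le P+K$. The process $(x_n,i_n)$ has a bounded spectral density, so $\|\Sigma\|\le1+C\|(\mathsf C_N,\mathsf D_N)\|^2$. This gives (S1).

Let $S$ be the matrix whose $n$-th column stacks $R_x^{-1/2}x_n,i_n,\dots,i_{n+2L-1}$, divided by $\sqrt N$. Then $\E SS^*=I$ and $U=\mathsf GS$ for a deterministic $\mathsf G$, so that $\|\Sigma^{-1/2}\mathsf G\|\le1$. It suffices to show that $\|SS^*-I\|\to0$ and $\|S\one_T\|\to0$.

In case (a), use the ergodic theorem and $\E\|S\one_T\|_F^2=\mathcal O(|T|/N)$.

In case (b), truncate the series $x_n=\sum_{k\ge1}\mathsf A^{k-1}\mathsf Bi_{n-k}$ at $k=k_0$. The mean square Frobenius error on $S$ tends to $0$ as $k_0\to\infty$, uniformly in $N$. The truncated matrix is a bounded deterministic matrix times the Hankel matrix of $(i_n)$ with $2L+k_0$ lags. Truncating the entries of $i_n$ at $\sqrt N/\log^3N$ and centring them changes this Hankel matrix by $o(1)$ in probability, and the variance tends to $1$. Both claims now follow from Corollary \ref{co:BY}, with $K$ channels and $c=0$.

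Finally, $\Sigma_{pf}$ has rank at most $P$, so $\rho_{P+1}=0$. The statements on $\hat P$ follow from Theorem \ref{th:main}(ii). $\blacksquare$

\begin{remark}\label{re:TL}
In \cite{TL} the limits of the outlying $\hat\rho_k^2$ are the solutions of an equation $\det(f_*(x)I-F_*)=0$. By the Woodbury identity, the nonzero eigenvalues of that matrix $F_*$ are the nonzero limits of the $\rho_k^2$. Substitution in the explicit formula for $f_*$ gives $f_*(\gamma(\rho)^2)=\rho^2$ for $\rho_c\le\rho<1$. Thus Theorem \ref{th:main}, in its almost sure form, contains the theorem of \cite{TL}, whose proof also uses the almost sure convergence in (S2).
\end{remark}

\section{The necessity of conditions (C1) and (C2)}\label{sec:nec}

\begin{theorem}\label{th:nec}
Let $0<c<1/2$ and $u=0$, and let $\xi$ be any centred real or complex variable of variance $1$. Then $\hat\rho_1\to t_c$ in probability if and only if \eqref{C1} and \eqref{C2} hold.
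\end{theorem}

Sufficiency is contained in Theorem \ref{th:main}. We prove that if either condition fails, then $\limsup\Pb(\hat\rho_1>t)>0$ for some $t>t_c$. We write $\Psi_N(x)=N\,\Pb(|\xi|>x\sqrt N)$.

\subsection{When condition (C2) does not hold.}

Fix $x>3$ and let $N_1=\lfloor N/x^2\rfloor$. As $L$ is nondecreasing, $M_N\le C_xM_{N_1}$, and so $\sqrt{M_N}\Psi_N(1)\le C_x\sqrt{M_{N_1}}\Psi_{N_1}(x)$. Hence $\sqrt M\Psi_N(x)\ge\kappa$ along a subsequence. On it $M\to\infty$, because $\Psi_N(x)\to0$.

Say that channel $m$ is \emph{marked at} $n$ if $|\xi_{m,n}|>x\sqrt N$ and $\sum_{n'\ne n}|\xi_{m,n'}|^2\le6N$. A channel has at most one mark. By Markov's inequality, the probability $q$ of a given mark satisfies $\Psi_N(x)/2\le Nq\le1$.

Let $Z$ count the pairs of marks $(m,n),(m',n')$ with $m\ne m'$, $L\le n<N+L$ and $n<n'\le n+L$. Then $\E Z=M(M-1)NLq^2\ge\kappa$. Sorting two such pairs by their number of common channels gives
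$$
\E Z^2\le(\E Z)^2+(4MLq+1)\E Z\le(\E Z)^2+5\,\E Z .
$$
So $\Pb(Z>0)\ge\kappa$. If $Z>0$, a row of $W_p$ and a row of $W_f$ both have an entry of modulus greater than $x$ in column $n-L+1$, and the rest of each row has squared norm at most $6$. Thus $\hat\rho_1\ge(x^2-6)/(x^2+6)$, which exceeds $t_c$ for large $x$. $\blacksquare$

\subsection{When condition (C1) does not hold.}

We pass to a subsequence on which $M/\log N\to a\in[0,\infty)$. In particular $L\ge\kappa N/\log N$. The following reduction is proved in the Appendix.

\begin{lemma}\label{le:transfer}
It suffices to show that for Gaussian noise, with $\E\xi^2$ arbitrary and possibly depending on $N$, there are $t\in(t_c,1)$ and $\kappa>0$ such that, for large $N$,
\begin{equation}\label{eq:goal}
\Pb\big(\lambda_{\min}(X(t-J)X^*)\le-\kappa\big)\ge\kappa .
\end{equation}
\end{lemma}

From now on the noise is Gaussian. The outlier will come from an unusual behaviour of the last channel in one frequency band.

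\subsubsection{Independent frequency bands}
Let $z\in\mathbb C^{N'}$ be the complex conjugate of channel $M$. Let $a_\omega$ be the unit vector with entries $L^{-1/2}e^{2\pi\ii k\omega}$ at the indices $(k,M)$, $0\le k<L$. Define $a'_\omega$ in the same way with $L\le k<2L$. Then $X^*a_\omega=(K_\omega z,0)$ and $X^*a_\omega'=(0,K'_\omega z)$, where
$$
(K_\omega z)_n=(NL)^{-1/2}\sum_{k=0}^{L-1}z_{n+k}e^{2\pi\ii k\omega},
$$
and $K'_\omega$ is given by the same sum over $L\le k<2L$. Let $F_\omega=\diag(K_\omega K_\omega^*,0)$, a $2N\times2N$ matrix. Its first block has entries $N^{-1}(1-|n-n'|/L)_+e^{2\pi\ii(n'-n)\omega}$. So $\Tr F_\omega=1$, $\|F_\omega\|\le\nu$ and $\|F_\omega\|_F^2\le\nu$.

Let $q=\lfloor N^{1/5}\rfloor$, and let $\omega_1,\dots,\omega_q\in(1/8,3/8)$ be $N^{-1/4}$-separated. Expand $z$ in the basis $f_\vartheta=(N')^{-1/2}(e^{-2\pi\ii n\vartheta})_{n\le N'}$, with $\vartheta\in[0,1)$ a multiple of $1/N'$. The coefficients with $0<\vartheta<1/2$ are i.i.d.\ circular standard Gaussian. Define $z_j$ by keeping those with $|\vartheta-\omega_j|<N^{-1/4}/2$ and replacing all the others by fresh circular ones. The $z_j$ are independent circular standard Gaussian vectors.

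The operator $K_\omega$ is a restriction of a circulant whose eigenvalue on $f_\vartheta$ has modulus at most $(NL)^{-1/2}/\mathrm{dist}(\omega-\vartheta,\mathbb Z)$. The same is true of $K'_\omega$. Hence, w.o.p.,
\begin{equation}\label{eq:decouple}
\max_j\big(\|K_{\omega_j}(z-z_j)\|^2+\|K'_{\omega_j}(z-z_j)\|^2\big)\le C\sqrt N/L\to0 .
\end{equation}

\subsubsection{The case $a=0$}
Let $j$ maximize $|\alpha_j|$, where $\alpha_j=f_{\omega_j}^*z_j$. With probability tending to $1$, $|\alpha_j|^2\ge\frac16\log N$. The vector $w=\alpha_jK_{\omega_j}f_{\omega_j}=\alpha_jK'_{\omega_j}f_{\omega_j}$ then satisfies $\|w\|^2=|\alpha_j|^2L/N'\to\infty$.

The vectors $z_i-\alpha_if_{\omega_i}$ are independent of $(\alpha_1,\dots,\alpha_q)$. With \eqref{eq:decouple}, this shows that $K_{\omega_j}z-w$ and $K'_{\omega_j}z-w$ are bounded in probability. The quadratic form of $X(t-J)X^*$ at $a_{\omega_j}+a'_{\omega_j}$ is therefore $-2(1-t+o(1))\|w\|^2$. So \eqref{eq:goal} holds for every $t<1$.

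\subsubsection{The case $a>0$}
Let $X'$ be the matrix $X$ built on the first $M-1$ channels. By Lemma \ref{le:norm} in the Appendix and Gaussian concentration, there is $C_1$ with $\Pb(\|X'\|\le C_1)\to1$. Let $\rho_c<\rho<(1+\rho_c)/2$ and $\eta>0$, and take $t_N$ as in \eqref{eq:Q0} for $M-1$ channels. Put
$$
\Omega=\frac{1-\rho^2}{1-t_N^2}(t_N-J),\qquad Z'=X'\Omega X'^*,\qquad
\mathcal K=\Omega X'^*|Z'-\ii\eta|^{-1}X'\Omega,\qquad\Lambda_\omega=F_\omega^{1/2}\mathcal KF_\omega^{1/2}.
$$
We have $\mathcal K\ge0$ and $\|\Omega\|\le C_2$, where $C_2$ depends only on $c$. For $x=X^*a_\omega$, consider $v=a_\omega-|Z'-\ii\eta|^{-1}X'\Omega x$, the second term being placed on the first $M-1$ channels. Since $Z'\le|Z'-\ii\eta|$, expanding the square gives
\begin{equation}\label{eq:test}
v^*X\Omega X^*v\le x^*\Omega x-x^*\mathcal Kx .
\end{equation}
The key fact is that, near the edge, $x^*\mathcal Kx$ has an arbitrarily large variance on the scale $\nu$. The proof is in the Appendix.

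\begin{lemma}\label{le:var}
For every $V>0$, one can choose $\rho$, $\eta$ and $\kappa>0$ such that the following holds with probability at least $\kappa$: $\|X'\|\le C_1$, and the set of $\omega\in(1/8,3/8)$ with $\|\Lambda_\omega\|_F^2\ge V\nu$ has Lebesgue measure at least $\kappa$.
\end{lemma}

Condition on such an $X'$, and choose the separated frequencies $\omega_1,\dots,\omega_q$ in this set. Fix one of them and drop its index. The vector $\tilde x=(K_{\omega_j}z_j,0)$ has the law of $F^{1/2}g$ with $g$ circular standard Gaussian, and then $\tilde x^*\mathcal K\tilde x=g^*\Lambda g$.

Put $A=4C_2+2$ and $s=A/\|\Lambda\|_F^2$. Let $\widetilde{\Pb}$ be the circular Gaussian law with covariance $I+s\Lambda$. Under $\widetilde\Pb$, the variable $g^*\Lambda g$ has mean at least $A$. Its variance is at most $(1+s\|\Lambda\|)^2\|\Lambda\|_F^2=\mathcal O(\nu)$, because $\|\Lambda\|$, $\|\Lambda\|_F^2$ and $1/s$ are all $\mathcal O(\nu)$ and $s\le A/(V\nu)$. So the event $\mathcal A=\{g^*\Lambda g\ge A/2\}$ has $\widetilde\Pb(\mathcal A)\ge1/2$. The relative entropy of $\widetilde\Pb$ is
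$$
\mathrm{Ent}=\Tr\big(s\Lambda-\log(I+s\Lambda)\big)\le\tfrac12s^2\|\Lambda\|_F^2\le\frac{A^2}{2V\nu}.
$$
The entropy inequality $\widetilde\Pb(\mathcal A)\log(1/\Pb(\mathcal A))\le\mathrm{Ent}+\log2$ gives $\Pb(\mathcal A)\ge\frac14e^{-A^2/(V\nu)}$. On the other hand, Chernoff's bound with parameter $1/(2\nu)$ gives $\Pb(\|\tilde x\|^2>2)\le e^{-0.3/\nu}$.

Now $1/\nu\sim(a/c)\log N$. If $V$ is chosen large enough, then with probability at least $N^{-1/10}$,
$$
\|\tilde x\|^2\le2\quad\text{and}\quad\tilde x^*\mathcal K\tilde x\ge2C_2+1 .
$$
The $q$ trials are independent, so one of them succeeds with conditional probability tending to $1$. For that frequency, \eqref{eq:decouple} and \eqref{eq:test} give $v^*X\Omega X^*v\le-1+o(1)$, with $\|v\|$ bounded. As $t_N\to\gamma(\rho)>t_c$, \eqref{eq:goal} holds for every $t\in(t_c,\gamma(\rho))$. This completes the proof of Theorem \ref{th:nec}. $\blacksquare$

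\section{Conclusion}

The sample canonical correlations between the past and the future follow the phase transition \eqref{eq:bbp} under \eqref{C1} and \eqref{C2}. For $c<1/2$, neither condition can be weakened. In this range the order of a state-space model can be estimated with a number of lags tending to infinity, so without a prior bound on the order, and with heavy-tailed noise and strong signals.

All our results are of first order, and the fluctuations of the outliers and of the edge are not addressed. We do not claim that the growth conditions in (S1) are optimal. The unnormalized autocovariance matrix, also studied in \cite{TL}, is not considered here.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Proof of Lemma \ref{le:S}}

By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $\mathcal O(L)$ is at most twice its maximum over a regular grid of $CL$ points. We bound the finitely many blocks of $\Sc[F]$ separately, and absorb the constants in the $\Ec_a$.

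The $(s,s')$ block in \eqref{eq:S2} is $\Toep(\phi)$, where $\phi(\omega)=N^{-1}\sum F_{(k,m),(l,m)}e^{2\pi\ii(k-l)\omega}$, the sum being over $m$, $s(k)=s$ and $s(l)=s'$. Its norm is at most $\sup|\phi|$. Moreover $\phi(\omega)=\Tr\Ec F$ for a matrix $\Ec$ with $\|\Ec\|=\nu$ and $\|\Ec\|_1=c_N$.

The $(s,s')$ block in \eqref{eq:S1} is $f\otimes I_M$, where for unit vectors $x,y$ we have $x^*fy=N^{-1}\Tr F_{ss'}\Toep(\overline{\hat x}\hat y)$. The polynomial $\overline{\hat x}\hat y$ has degree less than $2L$ and $L^1$ norm at most $1$. It is therefore unchanged by convolution with a de la Vall\'ee Poussin kernel $\mathsf k$ of degree $\mathcal O(L)$, with $\int|\mathsf k|\le3$ and $\sup|\mathsf k|\le CL$. Hence
$$
\|f\|\le\sup_\omega\big|\Tr F_{ss'}\,N^{-1}\Toep(\mathsf k(\cdot-\omega))\big| .
$$
The trace is a trigonometric polynomial of degree $\mathcal O(L)$ in $\omega$. The matrix $N^{-1}\Toep(\mathsf k(\cdot-\omega))$ has norm at most $C\nu$ and trace norm at most $3$.

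Finally, the upper right block of $\Sc[F]$ has entries
$$
\Sc[F]_{(k,m),(s,n)}=\frac{\E\xi^2}N\sum_{s(l)=s}F_{(s(k),n+l-k),(l,m)},
$$
where out-of-range terms are zero. For fixed $s(k)$, $s$ and $l-k$, the summands form a submatrix of $F^T$ padded with zeros. So this block has norm at most $C\nu\|F\|$, and likewise the lower left block. $\blacksquare$

\subsection{Proof of Lemma \ref{le:adm}}

We may assume $v_n\in\mathbb C^d$ with $d\ge1$. Let $A=V\mathcal F_j$. Let $Z$ be the cyclic shift of the $2L$ block rows, and let $D$ be multiplication by $e^{-2\pi\ii\omega}$ on $L^2(\Delta_j)$. With $z=e^{2\pi\ii\omega}$, block $k$ of $\sqrt NVe(\omega)$ is $\beta_k=\sum_{n=1}^Nv_{n+k}z^n$, and
$$
\beta_{k+1}=z^{-1}\beta_k-v_{k+1}+z^Nv_{N+k+1}.
$$
Hence $ZA-AD$ has rank at most $d+2$, the $d$ coming from the last block row.

There is $z_0$ with $|z_0|=1$ and $\|D-z_0\|\le\pi/L$. Let $\mathcal P$ be the spectral projection of $Z$ on $\{|z-z_0|>2\pi/L\}$. Its kernel has dimension at most $Cd$. On its range, $\mathcal PA=(Z-z_0)^{-1}\mathcal PA(D-z_0)$ up to an operator of rank at most $d+2$. Iterating $k$ times gives
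$$
s_{Cd+k(d+2)+1}(A)\le2^{-k}\|V\|.
$$
So $\er(A)\le Cd\log(2+\|V\|)$, which proves the first claim. The inequality $s_{2k-1}(A+A')\le s_k(A)+s_k(A')$ gives $\er(A+A')\le4\er(A)+4\er(A')$, which proves the second. $\blacksquare$

\subsection{A norm bound for Gaussian block Hankel matrices}

Cut $\{1,\dots,N'\}$ into $\mathcal O(M)$ consecutive \emph{time blocks} of length $L$, the last one being possibly shorter.

\begin{lemma}\label{le:norm}
Let the $g_{m,n}$ be independent centred real or complex Gaussian variables. Let $\sigma_{m,j}^2$ be the sum of $\E|g_{m,n}|^2/N$ over time block $j$. Let $\sigma_*^2$ be the largest entry of the array $(\sigma_{m,j}^2)$, and $\sigma^2$ its largest row or column sum. Then
$$
\E\|\Hc(g)\|\le C\min\big(\sigma\sqrt{\log2M},\,\sigma_*\sqrt M\big)+C\sigma_*\sqrt{\log N}.
$$
\end{lemma}

\textbf{Proof.} Put $(\Gamma_s)_{m,j}=g_{m,jL+s}/\sqrt N$, with $g=0$ after time $N'$. Write the column index as $jL+r$ with $1\le r\le L$. Up to permutations, $\Hc(g)$ is a submatrix of the block Hankel matrix $(\Gamma_{k+r})_{k,r}$, where $1\le k+r\le3L$. Bounding it by its symbol,
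$$
\|\Hc(g)\|\le\sup_\omega\Big\|\sum_{s=1}^{3L}\Gamma_se^{2\pi\ii s\omega}\Big\|\le3\sup_\omega\|\hat\Gamma(\omega)\|,\qquad\hat\Gamma(\omega)=\sum_{s=1}^L\Gamma_se^{2\pi\ii s\omega}.
$$
The last supremum is at most twice a maximum over $CL$ frequencies. Each $\hat\Gamma(\omega)$ is an $M\times\mathcal O(M)$ matrix with independent Gaussian entries of variances $\sigma^2_{m,j}$. Its mean norm is at most $C\sigma\sqrt{\log2M}$ by the matrix Khintchine inequality, and at most $C\sigma_*\sqrt M$ by a net argument. Its norm is $\sigma_*$-Lipschitz in the underlying standard variables, and Gaussian concentration concludes the proof. $\blacksquare$

\subsection{Proof of Lemma \ref{le:trunc}}

\emph{Tail bounds.} Write $\Psi(x)=N\,\Pb(|\xi|>x\sqrt N)$ and $\epsilon=\epsilon_N$. For $N^{-1/4}\le x\le1$, apply \eqref{C2} at $N_1=\lfloor Nx^2\rfloor$. By the monotonicity of $L$ and \eqref{C1}, $M_{N_1}\ge\kappa\max(x^2M,\log N)$. So, if $\epsilon\to0$ slowly enough,
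\begin{equation}\label{eq:tail}
\Psi(x)\le\epsilon^4\min\big(x^{-3}M^{-1/2},\,x^{-2}(\log N)^{-1/2}\big),\qquad N^{-1/4}\le x\le1 .
\end{equation}
We also require $\epsilon\ge1/\log\log N$ and $\E|\xi|^2\one\{|\xi|^2>N\}\le\epsilon^3$. By \eqref{eq:tail}, $\sqrt M\Psi(\epsilon)\le\epsilon$. If $\E|\xi|^4<\infty$ we can also require $M\Psi(\epsilon)\to0$. In both cases of (S1), $d\Psi(\epsilon)\to0$.

\emph{The large entries.} The mean number of nonzero entries of $b$ is at most $3\epsilon\sqrt M$. The mean number of pairs of them lying in one channel, or at time distance less than $2L$, is at most $CM\Psi(\epsilon)^2\le C\epsilon^2$. Also $\Pb(\max|\xi_{m,n}|>M\sqrt N)\le3/M$. This proves the claims on $b$ and $B$.

Let $\xi'_{m,n}=\xi_{m,n}$ where $b_{m,n}=0$. Elsewhere let it be a fresh copy of $\xi$ conditioned on $|\xi|\le\epsilon\sqrt N$. The array $\xi'$ is i.i.d.\ and independent of $b$, and its law has density at most $2$ with respect to that of $\xi$. With probability tending to $1$, $\|W-B-\Hc(\xi')\|\le\epsilon$.

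\emph{Splitting the rest.} Put $x_1=\log^{-3}N$. Put $x_2=\epsilon(\log N)^{-1/2}$ if $M\le\log^{12}N$, and $x_2=x_1$ otherwise. Write $\xi'=\xi^{(1)}+\xi^{(2)}+\xi^{(3)}$ according to whether $|\xi'|/\sqrt N$ lies in $[0,x_1]$, $(x_1,x_2]$ or $(x_2,\epsilon]$. In both cases \eqref{eq:tail} gives
\begin{equation}\label{eq:l1}
\sqrt N\,\E|\xi|\one\{|\xi|>x_2\sqrt N\}=x_2\Psi(x_2)+\int_{x_2}^\infty\Psi\le3\epsilon^3 .
\end{equation}
So the Hankel matrix of the constant $\E(\xi^{(1)}+\xi^{(2)})$ has norm $\mathcal O(\epsilon^3)$. Let $\zeta$ be the standardization of $\xi^{(1)}$; it is regular. The variance of $\xi^{(1)}$ tends to $1$, so Corollary \ref{co:BY} gives $\|\Hc(\xi^{(1)}-\E\xi^{(1)}-\zeta)\|\to0$. It remains to treat $\xi^{(3)}$ and $\xi^{(2)}-\E\xi^{(2)}$.

\emph{The part $\xi^{(3)}$.} Let $S$ be the sum of the $|\xi^{(3)}_{m,n}|/\sqrt N$ over one channel, or over all channels and one time block. It has at most $3N$ terms. Take $\lambda=(\log M)/(8\epsilon)$. Use $e^y-1\le2y$ for $0\le y\le1$, and $e^y\le M^{1/8}$ for $y\le\lambda\epsilon$. By \eqref{eq:tail} and \eqref{eq:l1},
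$$
\log\E e^{\lambda S}\le C\lambda\epsilon^3+CM^{1/8}\Psi(1/\lambda)=o(\log M).
$$
So $\Pb(S>17\epsilon)\le M^{-2}$, and there are $\mathcal O(M)$ such sums. A row of $\Hc(\xi^{(3)})$ involves one channel, and a column at most three time blocks. Schur's test gives $\|\Hc(\xi^{(3)})\|\le C\epsilon$ with probability tending to $1$.

\emph{The part $\xi^{(2)}$.} It vanishes unless $M\le\log^{12}N$, which we now assume. By \eqref{eq:tail}, $\E|\xi^{(2)}|^2\le(\log N)^{-1/3}$. By symmetrization, we may bound instead the mean norm for $\xi^{(2)}$ multiplied entrywise by independent standard Gaussian variables. Apply Lemma \ref{le:norm} conditionally on $\xi^{(2)}$. It then suffices to show that $\E\sigma^2\log M\to0$ and $\E\sigma_*^2\log N\to0$.

If each of $S_1,\dots,S_n$ is a sum of independent variables in $[0,x_2^2]$ and has mean at most $\mu$, the exponential moment bound gives
$$
\E\max_iS_i\le(x_2^2\log n+\mu e^\lambda)/\lambda\qquad\text{for all }\lambda>0 .
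$$
In both uses below, $\log n\le C\log\log N$. For $\sigma^2$, take $\mu=3(\log N)^{-1/3}$ and $\lambda=1$, which gives $\E\sigma^2\le C(\log N)^{-1/3}$. For $\sigma_*^2$, take $\mu=\nu(\log N)^{-1/3}$ and $\lambda=\frac14\log\log N$, which gives $\E\sigma_*^2\le Cx_2^2+\nu=o(1/\log N)$.

\emph{Finite seventh moment.} By the Borel--Cantelli lemma, almost surely no entry exceeds $x_1\sqrt N$ for large $N$. The variable $\xi\one\{|\xi|\le x_1\sqrt N\}$ has mean $o(N^{-1/2})$ and variance tending to $1$. We take for $\zeta$ its standardization and use Corollary \ref{co:BY}. $\blacksquare$

\subsection{Proof of Lemma \ref{le:transfer}}

Define $\xi'$ by resampling as in the previous proof, but at level $|\xi|\le N^{1/4}$. Let $\zeta$ be its standardization, and $X^\zeta$ the corresponding matrix. We first transfer \eqref{eq:goal} to $\zeta$ from the Gaussian noise with the same covariance.

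Put $Z=X(t-J)X^*$, $\beta=\log^2N$ and $\Phi=\beta^{-1}\log\Tr e^{-\beta Z}$. Then $|\Phi+\lambda_{\min}(Z)|\le C/\log N$. By Duhamel's formula and H\"older's inequality, the first three differentials of $A\mapsto\log\Tr e^A$ on Hermitian matrices are bounded, for the spectral norm, by absolute constants. Let $\varphi$ be a fixed smooth step function. The third derivatives of $\varphi(\Phi)$ with respect to one noise entry are therefore at most $C\beta^2(1+\|X\|)^3N^{-3/2}$.

For any array mixing the two laws, $\E\|X\|^3\le C\log^3N$ by the matrix Bernstein and Khintchine inequalities. Also $\E|\zeta|^3\le CN^{1/4}$. Lindeberg's method thus changes $\E\varphi(\Phi)$ by $\mathcal O(MN^{-1/4}\log^7N)$, which tends to $0$. So \eqref{eq:goal} holds for $\zeta$, with a smaller $\kappa$.

On that event, choose a unit vector $v$, depending only on $\xi'$, such that $x=(X^\zeta)^*v$ satisfies $x^*(t-J)x\le-\kappa$. Let $\pi_0=\Pb(|\xi|>N^{1/4})$. We have $\E[\xi\mid\xi']=(1-\pi_0)(\xi'-\E\xi')=\vartheta\zeta$, with $\vartheta\to1$. Given $\xi'$, the entries of $\xi-\vartheta\zeta$ are independent and centred, with variance at most
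$$
2\,\E|\xi|^2\one\{|\xi|>N^{1/4}\}+2\pi_0\sqrt N\to0 .
$$
Hence $X^*v=\vartheta x+w$, where $\|w\|\to0$ in probability. For $t_c<t'<t$,
$$
v^*X(t'-J)X^*v\le-\vartheta^2\kappa-\vartheta^2(t-t')\|x\|^2+4\vartheta\|x\|\|w\|+2\|w\|^2 .
$$
This is negative as soon as $\|w\|$ is small enough. By \eqref{eq:count}, $\liminf\Pb(\hat\rho_1>t')>0$ along the subsequence. $\blacksquare$

\subsection{Proof of Lemma \ref{le:var}}

All objects now refer to the first $M-1$ channels. Let $\Q_0$, $\Tc_0$ and $\theta_N$ be as in \eqref{eq:Q0}, and put
$$
H=\Q_0^{-1}+\Sc[\Q_0]+\X=\begin{pmatrix}0&X'\\X'^*&-\Omega^{-1}\end{pmatrix},\qquad\F=\diag(0,F_\omega).
$$

\emph{Step 1: a divergent series in the free model.} By \eqref{eq:fock}, $H_\fr^{-1}$ acts on the vacuum subspace as $\sum_k(-\Q_0\ell)^k\Q_0$. Different terms have orthogonal ranges. Hence
\begin{equation}\label{eq:series}
\Tr\big(\tau[H_\fr^{-1}\F H_\fr^{-1}]\F\big)=\sum_{k\ge0}\Tr\big(\Q_0\Tc_0^k(\F)\Q_0\F\big),
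\end{equation}
and all the terms are nonnegative. By \eqref{eq:S1} and \eqref{eq:S2}, $\Tc_0^{2j+1}(\F)=\diag(f^{(j)}\otimes I_{M-1},0)$, where $f^{(j)}\ge0$ is a $2L\times2L$ matrix with four Toeplitz blocks. The map $\Tc_0$ is symmetric for the bilinear form $\Tr(\Q_0F\Q_0F')$. So the term $k=4j+2$ of \eqref{eq:series} equals $\rho^{-2}(M-1)\|f^{(j)}\|_F^2$.

Let $f^{(j)}_{ss'}(l)$ be the common value of the entries $(k,k')$ of block $(s,s')$ with $k-k'=l$, or $0$ if there are none. For $0\le l<L$, put $\phi_j(l)=f^{(j)}_{pp}(l)+f^{(j)}_{ff}(l)$. The difference $l$ occurs $L-l$ times in each diagonal block, $l$ times in block $(f,p)$, and never in block $(p,f)$. Since $(J-\rho)^2=1+\rho^2-2\rho J$, formulas \eqref{eq:S1} and \eqref{eq:S2} give
\begin{align*}
|\phi_0(l)|&=\frac{1+\rho^2}N\Big(1-\frac lN\Big)\Big(1-\frac lL\Big),\\
\phi_{j+1}(l)&=\theta_N\Big(1-\frac lN\Big)\Big[\Big(1-\frac lL\Big)\phi_j(l)-\frac{2\rho}{1+\rho^2}\,\frac lL\,f^{(j)}_{fp}(l)\Big].
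\end{align*}
Thus $\phi_j(0)\ge\theta_N^j/N$. Positivity gives $|\phi_j(l)|\le\phi_j(0)$ and $|f^{(j)}_{fp}(l)|\le\phi_j(0)$. By induction,
$$
|\phi_j(l)|\ge\phi_j(0)\big(1-3(j+1)l/L\big).
$$
Summing over $0\le l\le L/(6j+6)$ gives $\|f^{(j)}\|_F^2\ge\kappa\nu^2\theta_N^{2j}/(j+1)$. As $(M-1)\nu\to c$, the sum \eqref{eq:series} is at least
\begin{equation}\label{eq:log}
\kappa_0\,\nu\sum_{j\ge0}\frac{\theta_N^{2j}}{j+1},
\end{equation}
where $\kappa_0$ does not depend on $\rho$ or $\omega$. The limit $c(1+\rho^{-2})$ of $\theta_N$ tends to $1$ as $\rho\downarrow\rho_c$. Given $V'$, we can therefore fix $\rho$ so that \eqref{eq:log} is at least $3V'\nu$.

\emph{Step 2: return to the random matrix.} For $0<\eta<1$, put $\mathbf z=\diag(\ii\eta I,\ii\eta^3I)$, $G=(H-\mathbf z)^{-1}$ and $\Gamma_\omega=\nu^{-1}\Tr G\F G\F$. Apply Proposition \ref{pr:tools}(a) at $\mathbf z+s\F/\nu$ for complex $|s|\le\eta^3/2$. Cauchy's estimate for the derivative at $s=0$ gives
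$$
\big\|\E\,G\F G-\tau[(H_\fr-\mathbf z)^{-1}\F(H_\fr-\mathbf z)^{-1}]\big\|\le C_\eta\nu^2 .
$$
Moreover $\|(H_\fr-\mathbf z)^{-1}-H_\fr^{-1}\|\le C_\rho\eta$ for small $\eta$, and $\Tr\F=1$. We can thus fix $\eta$ so that $|\E\Gamma_\omega|\ge2V'$ for all $\omega$ and large $N$.

On the other hand $|\Gamma_\omega|\le\eta^{-6}$. By Fubini's theorem there is $\kappa>0$ such that, with probability at least $2\kappa$, we have $|\Gamma_\omega|\ge V'$ on a subset of $(1/8,3/8)$ of measure at least $\kappa$.

Finally, on the event $\|X'\|\le C_1$, block inversion shows that for small $\eta$ the lower right block of $G$ is
$$
G_{22}=-\Omega+\Omega X'^*(Z'-\ii\eta)^{-1}X'\Omega+\mathcal O(\eta).
$$
For a unitary matrix $O$ we have $\|A^*OA\|_F\le\|A^*A\|_F$. Apply this with $A=|Z'-\ii\eta|^{-1/2}X'\Omega F_\omega^{1/2}$. It yields
$$
\sqrt{\nu|\Gamma_\omega|}\le\|F_\omega^{1/2}G_{22}F_\omega^{1/2}\|_F\le\|\Lambda_\omega\|_F+(C_2+1)\sqrt\nu .
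$$
The choice $V'=(\sqrt V+C_2+1)^2$ proves the lemma. $\blacksquare$

\end{document}
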